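\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent {\it Proof:}\ }
\newcommand{\fin}{\ {\it q.e.d.}\par\bigskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\rsilp}{r.silp}
\DeclareMathOperator{\rspli}{r.spli}
\DeclareMathOperator{\lsilp}{l.silp}
\DeclareMathOperator{\lspli}{l.spli}

\begin{document}
\title{{\bf A Hopf algebra having a Galois extension of finite Hochschild
dimension is Gorenstein}}
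\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relative Hochschild dimension of a Galois extension for a Hopf algebra $H$
over a field is proved to be either infinite or equal to the Gorenstein global
dimension of $H$. Dimension zero gives Cuadra's theorem on separable Galois
extensions. The Gorenstein global dimension is attained by some extension when
$H$ is cocommutative or cosemisimple. It is not attained in general: we give a
commutative counterexample in every odd characteristic.
\end{abstract}

\section*{Introduction}

Hopf-Galois extensions \cite{KT} include Galois field extensions, crossed
products and strongly graded algebras. A Hopf algebra $H$ has many such
extensions $B\subset A$, and any algebra can occur as $B$. Properties of $A$
relative to $B$ may nevertheless impose strong restrictions on $H$.
\par\smallskip

Separability is one such property. N\u{a}st\u{a}sescu, Van den Bergh and Van
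Oystaeyen \cite[Proposition 2.1]{NVV} showed that a strongly graded ring can be
separable over its identity component only when the grading group is finite.
Beattie, D\u{a}sc\u{a}lescu and Raianu \cite{BDR} extended this to co-Frobenius
Hopf algebras. Cuadra \cite{Cu} then proved, with no assumption on $H$, that the
existence of a separable $H$-Galois extension forces $\dim H<\infty$.
\par\smallskip

An extension is separable exactly when its relative Hochschild dimension
$\hd(A|B)$ is zero, so one may ask what the other finite values say about $H$.
Answers are known for Galois objects, that is, for $B=k$. Bichon
\cite[Theorem 3.2]{Bi} proved that $\hd(A|k)$ equals the global dimension of $H$
if the latter is finite. For bijective antipode, Ren and Zhu
\cite[Theorem 0.2]{RZ} proved that the Gorenstein projective dimension of the
bimodule $A$ is the Gorenstein global dimension of $H$; hence so is $\hd(A|k)$
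when it is finite. Because of the restriction on $B$, neither theorem contains
Cuadra's.
\par\smallskip

Here we treat all Galois extensions and all dimensions. We prove that
$\hd(A|B)$ is the projective dimension over $H$ of the centralizer of $B$ in
$A$, and that {\it its only possible finite value is the Gorenstein global
dimension of $H$} (Theorem \ref{main}). Neither flatness over $B$ nor
bijectivity of the antipode is required. We then ask whether this value is
always attained. It is for cocommutative and for cosemisimple Hopf algebras
(Theorem \ref{conv}), but the answer in general is negative (Theorem
\ref{counter}). Finally, we give a version of Cuadra's theorem that needs no
Galois condition and no antipode (Proposition \ref{sep}).
\par\smallskip

Several of our tools come from earlier work. The passage from Hochschild
(co)homology to that of $H$ goes back to \c{S}tefan \cite{St} and, in the
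relative setting, to Jara and \c{S}tefan \cite{JS}. The adjunction we use is the
one in \cite{Bi} when $B=k$. Modules of finite projective dimension containing
the trivial module are the characteristic modules of group cohomology, see
\cite{GG,Ta}; they were applied to Hopf algebras in \cite{RZ}. Our point is that
a Galois extension with $\hd(A|B)<\infty$ carries a canonical one.
\par\bigskip

Let us set up the terminology, for which \cite{Mo} is our general reference. We
work over a field $k$, and algebras are unital and non-zero. Except in
Proposition \ref{sep}, $H$ is a Hopf algebra, with antipode $S$. Summation signs
are omitted in Sweedler's notation. Modules are right modules unless otherwise
stated, and tensor products of $H$-modules carry the diagonal action. For any
module $V$, the map $v\otimes h\mapsto v\cdot h_{(1)}\otimes h_{(2)}$ has
inverse $v\otimes h\mapsto v\cdot S(h_{(1)})\otimes h_{(2)}$, so $V\otimes H$ is
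free of rank $\dim V$. Thus {\it $V\otimes-$ takes free resolutions to free
resolutions.}
\par\smallskip

Write $\rsilp H$ for the supremum of the injective dimensions of projective
right modules, and $\rspli H$ for the supremum of the projective dimensions of
injective right modules. The right Gorenstein global dimension of $H$ equals
$\max\{\rsilp H,\rspli H\}$ by \cite[Theorem 4.1]{Em}, and the reader may take
this as its definition. The left one is $\max\{\lsilp H,\lspli H\}$. When the
two agree, as they do if $S$ is bijective, we denote them by $\Gdim H$. We call
$H$ Gorenstein if both are finite. If $\pd V=n<\infty$, then
$\Ext^n_H(V,P)\neq0$ for some free module $P$. Therefore
\begin{equation}\label{findim}
\pd V<\infty\quad\Longrightarrow\quad \pd V\leq\rsilp H,
\end{equation}
and likewise on the left. In particular, a finite global dimension coincides
with the Gorenstein one.
\par\smallskip

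A right $H$-comodule algebra $(A,\rho)$ with coinvariants $B$ is an $H$-Galois
extension of $B$ if
$$can:A\otimes_BA\to A\otimes H,\qquad
a\otimes_Ba'\mapsto aa'_{(0)}\otimes a'_{(1)},$$
is bijective. In that case put
$h^{[1]}\otimes_Bh^{[2]}=can^{-1}(1\otimes h)$. For an $A$-bimodule $M$, the
space $M^B=\{m\in M: bm=mb\ \text{for all}\ b\in B\}$ is an $H$-module under the
Miyashita-Ulbrich action $m\cdot h=h^{[1]}mh^{[2]}$. The centralizer $C=A^B$ is
an $H$-module algebra and a subcomodule of $A$, and for $c,c'\in C$, $h\in H$
one has (see \cite{DT})
\begin{align}
cc'&=c'_{(0)}(c\cdot c'_{(1)}),\label{bc}\\
\rho(c\cdot h)&=c_{(0)}\cdot h_{(2)}\otimes S(h_{(1)})c_{(1)}h_{(3)}.\label{yd}
\end{align}
A module and comodule satisfying (\ref{yd}) is called a Yetter-Drinfeld module.
\par\smallskip

Let $\HH^*(A|B,M)$ be the relative Hochschild cohomology \cite{Ho}. It can be
computed from any resolution of the bimodule $A$ by direct sums of copies of
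$A\otimes_BA$ which is contractible as a complex of $B$-bimodules. By
definition, $\hd(A|B)$ is the least $n\geq0$ such that $\HH^i(A|B,M)=0$ for all
$i>n$ and all $M$, or $\infty$ if there is no such $n$.

\section{The main theorem}

\begin{theorem}\label{main}
Let $B\subset A$ be a right $H$-Galois extension and let $C=A^B$. Then
$$\hd(A|B)=\pd_HC.$$
If this number is finite, then it equals both the left and the right Gorenstein
global dimension of $H$.
\end{theorem}

\proof Steps 1--3 prove the equality. For bijective $S$ the second assertion
then also follows from \cite[Theorem 0.1]{RZ}; Steps 4 and 5 prove it for
arbitrary $S$.
\par\smallskip

{\it Step 1: from $H$-modules to $A$-bimodules.} For an $H$-module $V$, let
$F(V)$ be $A\otimes V$ with the bimodule structure
$$a(x\otimes v)a'=axa'_{(0)}\otimes v\cdot a'_{(1)}.$$
Then $F(k)=A$, and $can:A\otimes_BA\to F(H)$ is an isomorphism of bimodules.
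Hence $f\mapsto f(1\otimes1)$ identifies $\Hom_{A\text{-}A}(F(H),M)$ with
$M^B$, and $f(1\otimes h)=f(1\otimes 1)\cdot h$. Letting $H$ act on the second
factor of $F(H)$ by left multiplication, we have $F(V)\cong V\otimes_HF(H)$.
This gives a natural isomorphism
\begin{equation}\label{adj}
\Hom_{A\text{-}A}(F(V),M)\cong\Hom_H(V,M^B),\qquad f\mapsto f(1\otimes-).
\end{equation}
The colinearity of $can$ yields
$$h^{[1]}\otimes_B{h^{[2]}}_{(0)}\otimes{h^{[2]}}_{(1)}
={h_{(1)}}^{[1]}\otimes_B{h_{(1)}}^{[2]}\otimes h_{(2)}.$$
Since $B$ acts only on the first factor of $F(V)$, it follows that
\begin{equation}\label{cent}
F(V)^B=C\otimes V\quad\text{as $H$-modules.}
\end{equation}
Applying $(-)^B$ to the counit $F(M^B)\to M$, $x\otimes m\mapsto xm$, we see
that the multiplication $C\otimes M^B\to M^B$ is $H$-linear. There is also a
natural isomorphism of bimodules
\begin{equation}\label{mon}
F(W)\otimes_AF(V)\cong F(W\otimes V),
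\end{equation}
sending $(x\otimes w)\otimes_A(y\otimes v)$ to
$xy_{(0)}\otimes w\cdot y_{(1)}\otimes v$.

Fix a free resolution $P_\bullet\to k$. It has a $k$-linear contraction $s$, and
$id_A\otimes s$ is a $B$-bilinear contraction of $F(P_\bullet)\to A$. Each
$F(P_i)$ is a direct sum of copies of $A\otimes_BA$. So $F(P_\bullet)$ computes
relative Hochschild cohomology, and (\ref{adj}) gives
\begin{equation}\label{coh}
\HH^i(A|B,M)\cong\Ext^i_H(k,M^B).
\end{equation}

{\it Step 2: an upper bound.} Suppose that the unit $k\to C$ factors as a
composite of $H$-linear maps $k\to N\stackrel{\Phi}{\to}C$. We claim that
\begin{equation}\label{upper}
\hd(A|B)\leq\pd_HN.
\end{equation}
Let $i>\pd N$ and let $f:P_i\to M^B$ be a cocycle. The map
$$N\otimes P_i\to M^B,\qquad x\otimes v\mapsto\Phi(x)f(v),$$
is $H$-linear by Step 1, and it is a cocycle on the free resolution
$N\otimes P_\bullet$ of $N$. Hence it is a coboundary. Its restriction along
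$P_\bullet=k\otimes P_\bullet\to N\otimes P_\bullet$ is $f$, so $f$ is a
coboundary too. By (\ref{coh}) the claim follows. In particular,
$\hd(A|B)\leq\pd C$.
\par\smallskip

{\it Step 3: the reverse inequality.} Assume from now on that $n=\hd(A|B)$ is
finite. Let $\Omega^i$ be the syzygies of $P_\bullet$, with $\Omega^0=k$. The
cocycle $F(P_{n+1})\to F(\Omega^{n+1})$ is a coboundary, which means that
$$0\to F(\Omega^{n+1})\to F(P_n)\to F(\Omega^n)\to0$$
splits as a sequence of $A$-bimodules. Let $W$ be any $H$-module. Applying
$F(W)\otimes_A-$ and (\ref{mon}), we obtain a split exact sequence
\begin{equation}\label{split}
0\to F(W\otimes\Omega^{n+1})\to F(W\otimes P_n)\to F(W\otimes\Omega^n)\to0.
\end{equation}
By (\ref{adj}), every $H$-linear map $W\otimes\Omega^{n+1}\to M^B$ therefore
extends to $W\otimes P_n$. That is, $\Ext_H^{n+1}(W,M^B)=0$. Next apply $(-)^B$
to (\ref{split}). By (\ref{cent}), the $n$-th syzygy $C\otimes W\otimes\Omega^n$
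of $C\otimes W$ is a direct summand of the free module $C\otimes W\otimes P_n$.
We have shown that
\begin{equation}\label{bounds}
\injdim_HM^B\leq n\quad\text{and}\quad\pd_H(C\otimes W)\leq n
\end{equation}
for all $M$ and $W$. Taking $W=k$ and using Step 2, we get $\pd C=n$.
\par\smallskip

{\it Step 4: right modules.} A free module $P$ is isomorphic to a direct summand
of $C\otimes P=F(P)^B$. An injective module $I$ embeds in $C\otimes I$, and so
is a direct summand of it. By (\ref{bounds}), $\rsilp H\leq n$ and
$\rspli H\leq n$. Since $\pd C=n$, (\ref{findim}) gives $\rsilp H=n$.
\par\smallskip

{\it Step 5: left modules.} We first check that every Hopf algebra satisfies
\begin{equation}\label{gg}
\lsilp H\leq\rspli H\quad\text{and}\quad\rsilp H\leq\lspli H.
\end{equation}
Let $F_0$ be the functor $F$ for the Galois extension $k\subset H$. Let $I$ be
an injective right module containing $k$, and suppose that it has a projective
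resolution $Q_\bullet$ of length $m$. Then $F_0(Q_\bullet)\to F_0(I)$ is a
resolution by projective $H$-bimodules, contractible as a complex of left
modules. For a left module $Y$, taking left $H$-linear maps into $Y$ produces an
injective resolution of length $m$ of the left module $\Hom_H(F_0(I),Y)$. This
module maps onto $\Hom_H(F_0(k),Y)=Y$, because $F_0(k)\to F_0(I)$ splits on the
left. If $Y$ is projective, it is a direct summand, and $\injdim Y\leq m$. This
is the first inequality. The second is the first one for $H^{op,cop}$.

By (\ref{gg}) and Step 4, $\lsilp H\leq n\leq\lspli H$. It remains to prove that
$\pd J\leq n$ for every injective left module $J$. Consider the bimodule
$E=C\otimes H$, with the diagonal right action and with left multiplication on
the second factor. It contains $H=1\otimes H$, and the quotient
$(C/k)\otimes H$ is free on the right. So $J$ embeds in $E\otimes_HJ$ and is a
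direct summand of it. If $Q_\bullet$ is a free resolution of a right module $W$,
then $Q_\bullet\otimes_HE\cong C\otimes Q_\bullet$ is a free resolution of
$C\otimes W$. By (\ref{bounds}),
$$\Tor_i^H(W,E\otimes_HJ)\cong\Tor_i^H(C\otimes W,J)=0\qquad(i>n).$$
Thus $J$ has finite flat dimension. By the left version of (\ref{findim}), the
finite projective dimensions of left modules are bounded by $n$. Over a ring
with such a bound, every flat left module has finite projective dimension
\cite[Proposition 6]{Je}. Hence $\pd J$ is finite, and so at most $n$.\fin

The case $n=0$ contains the theorem of \cite{Cu}.

\begin{corollary}\label{zero}
An $H$-Galois extension $B\subset A$ is separable if and only if $H$ is finite
dimensional and $\hd(A|B)<\infty$.
\end{corollary}

\proof If the extension is separable, then $C$ is projective, so $k$ embeds in
a free module and $H$ has a one dimensional right ideal. A Hopf algebra with a
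non-zero finite dimensional one-sided ideal is finite dimensional
\cite[Corollary 2.7]{Sw}. Conversely, a finite dimensional Hopf algebra is
Frobenius, so $\Gdim H=0$ and Theorem \ref{main} applies.\fin

The next consequence removes the hypothesis $B=k$ from \cite[Theorem 3.2]{Bi}.

\begin{corollary}
If $H$ has finite global dimension, then $\hd(A|B)=\gldim H$ for every
$H$-Galois extension $B\subset A$.
\end{corollary}

\proof Here $\pd C$ is finite and $\Gdim H=\gldim H$.\fin

If $\gldim H=\infty$, then the value $\infty$ does occur, since
$\hd(H|k)=\gldim H$ (see \cite{Bi}). What is left to decide is whether a finite
value $\Gdim H$ occurs as well.

\section{The converse}

Let $H$ act on the full dual algebra $H^*$ by $(h\rightharpoonup f)(l)=f(lh)$.
The smash product $H^*\#H$ is an $H$-Galois extension of $H^*$, with
$h^{[1]}\otimes h^{[2]}=(\varepsilon\#S(h_{(1)}))\otimes(\varepsilon\#h_{(2)})$.

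\begin{theorem}\label{conv}
If $H$ is cocommutative or cosemisimple, then
$$\hd(H^*\#H\,|\,H^*)=\Gdim H.$$
Hence such an $H$ is Gorenstein if and only if it has a Galois extension of
finite relative Hochschild dimension.
\end{theorem}

\proof In both cases $S$ is bijective (see \cite{La} for the second). By Theorem
\ref{main} we may assume that $n=\Gdim H$ is finite, and it suffices to bound
the left hand side by $n$. Choose an injective module $I\supset k$; then
$\pd I\leq n$.

We first find a Yetter-Drinfeld module $N$ with $\pd N\leq n$, an $H$-invariant
element $x_0\in N$, and a colinear map $\lambda:N\to k$ with $\lambda(x_0)=1$.
If $H$ is cocommutative, take $N=I$ with the trivial coaction and $x_0=1$; every
linear form is then colinear. If $H$ is cosemisimple, give $N=I\otimes H$ the
coaction $id\otimes\Delta$ and, instead of the diagonal action, the action
$$(v\otimes l)\cdot h=v\cdot h_{(2)}\otimes S(h_{(1)})lh_{(3)}.$$
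It satisfies (\ref{yd}). The element $x_0=1\otimes1$ is invariant and
coinvariant, and $\lambda$ exists by cosemisimplicity. This construction is
exact in $I$ and preserves direct sums. It takes $H$ to a free module, since
$l\otimes h\mapsto(1\otimes l)\cdot h$ has inverse
$v\otimes l\mapsto S^2(v_{(1)})lS^{-1}(v_{(3)})\otimes v_{(2)}$. Hence
$\pd N\leq n$.

For $x\in N$ define $f_x\in H^*$ by $f_x(l)=\lambda(x\cdot S^{-1}(l))$.
Imitating the target map of the bialgebroids in \cite{BM}, put
$$\Phi:N\to H^*\#H,\qquad\Phi(x)=f_{x_{(0)}}\#x_{(1)}.$$
Clearly $\Phi(x_0)=1$. By (\ref{yd}) and the colinearity of $\lambda$ we have
$\lambda(x_{(0)}\cdot h_{(2)})S(h_{(1)})x_{(1)}h_{(3)}=\lambda(x\cdot h)1$.
Convolution with $S$ on the right gives
$$\lambda(x_{(0)}\cdot h_{(2)})S(h_{(1)})x_{(1)}
=\lambda(x\cdot h_{(1)})S(h_{(2)}).$$
Applying $f\in H^*$, we find that $f_{x_{(0)}}(x_{(1)}\rightharpoonup f)$ and
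$ff_x$ agree at every $S(h)$, so they are equal. It follows that $\Phi(x)$
commutes with $f\#1$, that is, $\Phi(N)\subset C$. Finally,
$f_{x\cdot h}=S(h)\rightharpoonup f_x$, whence
$$\Phi(x)\cdot h=(S(h_{(2)})\rightharpoonup f_{x_{(0)}})\#
S(h_{(1)})x_{(1)}h_{(3)}=\Phi(x\cdot h).$$
The required bound is now (\ref{upper}).\fin

For strongly graded algebras, dimension zero leads to finite groups. Dimension
one also has a purely group-theoretic description.

\begin{corollary}
A group $G$ admits a strongly graded $k$-algebra $A$ with $\hd(A|A_e)\leq1$ if
and only if $G$ acts on a tree with finite stabilizers.
\end{corollary}

\proof Strongly graded algebras are the $kG$-Galois extensions
\cite[Theorem 8.1.7]{Mo}. Let $\omega$ be the augmentation ideal of $kG$. If
$\hd(A|A_e)\leq1$, then $\pd C\leq1$, so $C\otimes\omega$ is projective. By
\cite[Corollary 5.6]{DD}, a $G$-stable coset of a projective submodule of a
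$kG$-module is the vertex set of a $G$-tree. Apply this to the coset
$1\otimes1+C\otimes\omega$. It consists of non-zero elements of the free module
$C\otimes kG$, and these have finite stabilizers.

Conversely, given such a tree, subdivide it so that no edge is inverted, and
tensor its augmented chain complex with an injective module $I$. Since $I$ is
projective over every finite subgroup, we obtain a projective resolution of $I$
of length at most one. By (\ref{gg}), $\Gdim kG\leq1$, and Theorem \ref{conv}
applies.\fin

We now show that the last assertion of Theorem \ref{conv} fails for general
Hopf algebras.

\begin{theorem}\label{counter}
Let $k$ have characteristic $p>2$, and let $H$ be the commutative Hopf algebra
$$H=k[g,y_1,y_2,\ldots]/(g^p-1,y_1^p,y_2^p,\ldots),$$
with $\Delta(g)=g\otimes g$ and $\Delta(y_i)=y_i\otimes1+g\otimes y_i$. Then
$\Gdim H=1$, but $\hd(A|B)=\infty$ for every $H$-Galois extension $B\subset A$.
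\end{theorem}

The following lemma will turn (\ref{bc}) into a condition of linear algebra.
Multi-indices have entries in $\{0,\ldots,p-1\}$.

\begin{lemma}\label{iso}
Let $k$ have characteristic $p>2$. Let $R$ be an algebra with commuting
derivations $D_1,\ldots,D_m,\partial_1,\ldots,\partial_m$ whose $p$-th powers
vanish, and suppose that
\begin{equation}\label{comm}
cc'=\sum_\alpha\frac1{\alpha!}D^\alpha(c')\,\partial^\alpha(c)
\qquad(c,c'\in R).
\end{equation}
Then there are a field $\kappa\supset k$ and a $k$-linear map
$\varphi:R\to\kappa$ with $\varphi(1)=1$ such that the vectors
$$dc=(\varphi(D_1c),\ldots,\varphi(D_mc);
\varphi(\partial_1c),\ldots,\varphi(\partial_mc)),\qquad c\in R,$$
span a totally isotropic subspace $\Lambda$ of $\kappa^{2m}$ for the form
$\langle(a;q),(a';q')\rangle=\sum_j(a_jq'_j+q_ja'_j)$.
\end{lemma}

\proof We make $R$ commutative by a twist of Moyal type. Let $\mu$ be the
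multiplication, $\tau$ the flip of $R\otimes R$, and
$$X=\sum_\alpha\frac1{\alpha!}D^\alpha\otimes\partial^\alpha,\qquad
X'=\tau X\tau.$$
These two operators commute and $X^p=1$. Condition (\ref{comm}) reads
$\mu\tau=\mu X$. Hence $\mu=\mu X\tau=\mu\tau X'=\mu XX'$. Put $e=(p+1)/2$ and
$\nu=\mu X^e$. The Leibniz rule gives
$$X(\mu\otimes id)=(\mu\otimes id)X_{13}X_{23},\qquad
X(id\otimes\mu)=(id\otimes\mu)X_{12}X_{13}.$$
So both triple products for $\nu$ equal
$\mu(\mu\otimes id)(X_{12}X_{13}X_{23})^e$, and $\nu$ is associative. It has
the same unit as $\mu$, and the $D_j,\partial_j$ are derivations for it. Since
$1-e\equiv e\pmod p$,
$$\nu\tau=\mu X(X')^e=\mu(XX')^eX^{1-e}=\nu.$$
Thus $(R,\nu)$ is a non-zero commutative algebra, and $\nu XX'=\nu$. Let
$\varphi$ be a homomorphism from it onto a field $\kappa$.

Rename the derivations $\delta_1,\ldots,\delta_{2m}$. The Taylor expansion
$$c\mapsto\sum_\gamma\frac1{\gamma!}\varphi(\delta^\gamma c)\,t^\gamma$$
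is an algebra map from $(R,\nu)$ to
$\kappa[t_1,\ldots,t_{2m}]/(t_1^p,\ldots,t_{2m}^p)$ that turns $\delta_l$ into
$\partial/\partial t_l$. The $\kappa$-span $T$ of its image is a subalgebra
stable under partial derivatives. The linear parts of the elements of $T$ form
the space $\Lambda$, viewed as a space of linear forms.

We claim that $\Lambda\subset T$. Choose linear coordinates
$s_1,\ldots,s_{2m}$ such that $s_1,\ldots,s_b$ is a basis of $\Lambda$; the
defining relations are still $s_l^p=0$. For $l>b$, the derivative
$\partial f/\partial s_l$ has zero constant term for every $f\in T$. Applying
this to all iterated derivatives of $f$, we get $\partial f/\partial s_l=0$. So
$T$ lies in the subalgebra generated by $s_1,\ldots,s_b$. The maximal ideal of
that subalgebra is nilpotent, and $T$ contains elements congruent to
$s_1,\ldots,s_b$ modulo its square. Hence the two algebras coincide, which
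proves the claim.

By bilinearity, the identity $\nu XX'=\nu$ passes to $T$, with the $\delta_l$
replaced by partial derivatives. On two linear forms $\ell,\ell'\in\Lambda$ it
reads $\ell\ell'+\langle\ell,\ell'\rangle=\ell\ell'$.\fin

\noindent{\it Proof of Theorem \ref{counter}:} Put $y_0=g-1$, and let $K_j$ be
the Hopf subalgebra generated by $y_0,\ldots,y_j$. It is a truncated polynomial
algebra, hence local and self-injective, and $H$ is free over it. So projective
$H$-modules and injective $H$-modules are both free and injective over $K_j$.
Every $H$-module $W$ is the direct limit of the $W\otimes_{K_j}H$, which gives
an exact sequence
$$0\to\bigoplus_jW\otimes_{K_j}H\to\bigoplus_jW\otimes_{K_j}H\to W\to0.$$
If $W$ is injective, this is a projective resolution. For arbitrary $W$ and
projective $P$, it shows that $\Ext^2_H(W,P)=0$. Thus $\Gdim H\leq1$. No
non-zero element of $H$ is killed by all the $y_i$, so an injective module
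containing $k$ is not projective. Hence $\Gdim H=1$.

Suppose that some $H$-Galois extension has $\hd(A|B)<\infty$. By Theorem
\ref{main}, $C$ has finite projective dimension over each $K_j$, and is
therefore free over it. As $1\in C$ is killed by $y_0,\ldots,y_j$, it lies in
$C\cdot(y_0\cdots y_j)^{p-1}$. Taking $j=0$, we find $z\in C$ with
$$z\cdot g=z+1.$$
Choose $n$ with $\rho(z)\in C\otimes K_n$, and put $r=4n+1$. Taking $j=r$, we
find $u_1,\ldots,u_r\in C$ with
\begin{equation}\label{u}
u_i\cdot g=u_i,\qquad u_i\cdot y_l=\delta_{il}\qquad(1\leq i,l\leq r).
\end{equation}
Choose $m\geq r$ such that all $\rho(u_i)$ lie in $C\otimes K_m$, and consider
the subalgebra
$$R=\{c\in C: c\cdot g=c,\ \rho(c)\in C\otimes K_m\}.$$

For $i\geq1$ put $\partial_ic=c\cdot y_i$. The $y_i$ are primitive in
$H/(g-1)$, so the coaction of this quotient on $C$ has the form
$c\mapsto\sum_\alpha D^\alpha(c)\otimes y^\alpha/\alpha!$, where
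$D_1,D_2,\ldots$ are commuting derivations with $D_j^p=0$. From (\ref{yd}) and
$S(y_i)=-g^{-1}y_i$ we obtain
\begin{align*}
\rho(c\cdot g)&=c_{(0)}\cdot g\otimes c_{(1)},\\
\rho(c\cdot y_i)&=c_{(0)}\cdot y_i\otimes g^{-1}c_{(1)}
+(c_{(0)}\cdot g-c_{(0)})\otimes g^{-1}y_ic_{(1)}.
\end{align*}
Hence the $D_j$ commute with the action of $g$, and
\begin{equation}\label{bracket}
D_j\partial_ic=\partial_iD_jc+\delta_{ij}(c\cdot g-c).
\end{equation}
These formulas show that the $D_j,\partial_j$ with $j\leq m$ preserve $R$ and
commute on it. Since $g$ acts trivially on $R$, the $\partial_j$ are derivations
of $R$, and (\ref{bc}) becomes (\ref{comm}). Let $\varphi$ and $\Lambda$ be
given by Lemma \ref{iso}. The form is non-degenerate, so $\dim\Lambda\leq m$.

For $n<i\leq m$ put $w_i=z\cdot y_i$. Then $w_i\cdot g=(z+1)\cdot y_i=w_i$ and
$\rho(w_i)\in C\otimes K_m$, so $w_i\in R$. Write
$dw_i=(a_{i1},\ldots,a_{im};q_{i1},\ldots,q_{im})$. For $j>n$ we have $D_jz=0$,
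and (\ref{bracket}) gives $a_{ij}=\delta_{ij}$. The $m-n$ vectors $dw_i$ are
thus linearly independent, and $\Lambda$ is spanned by them and at most $n$
further vectors. For $i,l>n$ we have $q_{il}=\varphi(z\cdot y_iy_l)=q_{li}$, and
therefore
$$0=\langle dw_i,dw_l\rangle
=2q_{il}+\sum_{j=1}^n(a_{ij}q_{lj}+q_{ij}a_{lj}).$$
As $p\neq2$, the matrix $(q_{il})_{i,l>n}$ has rank at most $2n$. With the
columns $l\leq n$ added, it has rank at most $3n$. So the projection of
$\Lambda$ to the last $m$ coordinates has dimension at most $4n$. But by
(\ref{u}) the projections of $du_1,\ldots,du_r$ are linearly independent, and
$r=4n+1$. This is a contradiction.\fin

As an algebra, this $H$ is the group algebra of a countable elementary abelian
$p$-group, to which Theorem \ref{conv} applies. So the only possible finite
value of $\hd(A|B)$ is determined by the algebra $H$, while its occurrence
depends on the comultiplication. We do not know whether there is a
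counterexample in characteristic $0$ or $2$.

\section{Without the Galois condition}

The proof in \cite{Cu} uses only the surjectivity of $can$. In positive
dimension this hypothesis is too weak for Theorem \ref{main}. Indeed, let $A$
and $H$ be the coordinate algebras of $SL_2$ and of a Borel subgroup acting by
right translations. Then $can$ is surjective and $B=k$, but $\hd(A|k)=3$ and
$\Gdim H=2$. In dimension zero, on the other hand, a finiteness statement holds
with no condition on $can$.

\begin{proposition}\label{sep}
Let $H$ be a bialgebra and let $A$ be a right $H$-comodule algebra separable
over its coinvariants $B$. Then $\rho(A)\subset A\otimes U$ for some finite
dimensional subspace $U$ of $H$. If $can$ is surjective, then $U=H$.
\end{proposition}

\proof Let $e=\sum_ie_i\otimes_Be_i'$ satisfy $\sum_ie_ie_i'=1$ and $ae=ea$ for
all $a\in A$. Choose finite dimensional subspaces $U_1,U_2$ of $H$ with
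$\rho(e_i)\in A\otimes U_1$ and $\rho(e_i')\in A\otimes U_2$ for all $i$.
Consider the map
$$\Psi:A\otimes_BA\to A\otimes H\otimes H,\qquad
x\otimes_By\mapsto x_{(0)}y_{(0)}\otimes x_{(1)}\otimes y_{(1)}.$$
For $a\in A$ we have $\Psi(ea)\in A\otimes U_1\otimes H$ and
$\Psi(ae)\in A\otimes H\otimes U_2$. These two elements are equal, so they lie
in $A\otimes U_1\otimes U_2$. Multiplying the last two factors gives
$\rho(a)\in A\otimes U$ with $U=U_1U_2$. The image of $can$ is then contained in
$A\otimes U$, which proves the last assertion.\fin

\end{document}
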